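\documentclass{amsart}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{A Laplacian-stable Hodge decomposition for complexes of injective words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanlon and Hersh split the homology of the complex of injective words according to the number of cycles of a derangement. This paper gives a decomposition by cycle type for the injective words on an arbitrary simplicial complex, and finds the equivariant homology of each piece. Unlike the Eulerian decomposition, it is preserved by the Laplacian. In characteristic $p$, the Hanlon--Hersh decomposition of homology is shown to hold exactly when $n<2p$ or $n=2p+1$.

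For injective words with any number of colors, the Laplacian is diagonalized on every piece, and its spectrum is integral. The colored $k$-random to random shuffles are shown to commute, and their eigenvalues are computed. Integrality does not extend to matroid complexes or shifted complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex inner product space whose orthonormal basis is a finite alphabet $X$, and let $T=\bigoplus_r V^{\otimes r}$. The words in $X$ form an orthonormal basis of $T$. Put
$$\partial(w_1\cdots w_r)=\sum_{j=1}^r(-1)^{j-1}w_1\cdots w_{j-1}w_{j+1}\cdots w_r .$$
For a simplicial complex $\Delta$ on $X$, let $M_r(\Delta)$ be spanned by the orderings of the $r$-element faces of $\Delta$. Then $M(\Delta)=\bigoplus_{r\ge0}M_r(\Delta)$ is a chain complex. We write $\delta$ for the adjoint of $\partial$ on $M(\Delta)$, and $\Lambda=\partial\delta+\delta\partial$ for the Laplacian. The full simplex on $[n]=\{1,\dots,n\}$ gives the usual complex of injective words, which we call $M$.

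By Farmer [F] and Bj\"orner and Wachs [BW], the integral homology of $M$ is free and lies in degree $n$. Its rank is the derangement number $d_n$, and Reiner and Webb [RW] determine its $S_n$-module structure. For $\rho\vdash n$, let $\chi_\rho$ be the higher Lie representation of $S_n$. It is induced from a linear character of the centralizer of a permutation of cycle type $\rho$. Let $\D$ be the set of partitions with no part equal to $1$, including the empty partition. The main result of [HH] is the following.

\begin{thm}[Hanlon--Hersh]\label{HH}
The Eulerian idempotents split $M$ into subcomplexes. The resulting summands of $H_n(M)$ are
$$H_n^{(k)}(M)\cong\bigoplus_\rho\sgn\otimes\chi_\rho ,$$
where $\rho$ runs over the partitions of $n$ in $\D$ with $k$ parts.
\end{thm}

Miller and Wilson [MW] later gave a basis of $H_n(M)$ made of products of Lie brackets. Jonsson and Welker [JW] studied the complexes $M(\Delta)$, and Chach\'olski, Levi and Meshulam [CLM] found their homotopy type, without group actions. Athanasiadis [At] treats the $S_n$-action on the homology of colored injective words.

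Hanlon and Hersh also show that the Laplacian of $M$ has integral spectrum provided that the random to random shuffle does. Dieker and Saliola [DS] proved the latter, which was a conjecture of Uyemura-Reyes. The shuffles that move $k$ cards at once commute, by Reiner, Saliola and Welker [RSW], and have integral spectra, by Lafreni\`ere [La]. These results are extended to the type $A$ Hecke algebra in [ABCCL] and [BCGS].

We go further in two directions. First, we decompose $M(\Delta)$, for every $\Delta$, into pieces $M^\rho(\Delta)$ with $\rho\in\D$, and we find the equivariant homology of each piece (Theorem \ref{hodge}). These pieces are stable under $\Lambda$, which the Eulerian subcomplexes are not. We also find the exact range of characteristics in which the decomposition of $H_n(M)$ persists (Theorem \ref{modular}).

Second, we compute the spectrum of $\Lambda$ on every piece, in every degree, for words whose letters carry one of $c$ colors (Theorem \ref{spectrum}). The case $c=1$ refines the theorem of [DS], which we do not assume, and the case $c=2$ is the hyperoctahedral one. We then diagonalize the colored $k$-card shuffles (Theorem \ref{kshuffle}). Our proof that they commute is not recursive; Reiner's problem of finding such a proof for $c=1$ is recorded in [BCGS]. One would like integrality for the injective words on every matroid, as a common extension of [DS] and [KRS]. We show that this is false.

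Our tool is an action on $T$ of a general linear Lie superalgebra, by insertion and deletion of letters. The unsigned forms of these operators, their commutation rules, and the idea of lifting kernel vectors by insertion are in [DS]; see also [RSW] and [ELT]. The even analogue of the action goes back to Voiculescu's representation of $U(n,1)$ on the full Fock space [Vo]. Writing a Laplacian through Casimir elements is a method of Kostant [Ko].

\section{A Hodge type decomposition of $M(\Delta)$}

We first recall some facts about free Lie superalgebras. For homogeneous $x,y\in T$ put $[x,y]=xy-(-1)^{|x||y|}yx$, where $|x|$ is the degree. Let $L=\bigoplus_{j\ge1}L_j$ be the Lie superalgebra generated by $V$, so that $T=U(L)$. For a partition $\rho$ with $k$ parts, let $P^\rho$ be the span of the products
$$\sum_{\sigma\in S_k}\pm\,x_{\sigma 1}\cdots x_{\sigma k},\qquad x_i\in L_{\rho_i},$$
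where a sign is introduced each time two odd factors are exchanged. In particular $P^\emptyset=\mathbb C$.

We use the Poincar\'e--Birkhoff--Witt (PBW) theorem in two forms [Q, Appendix B]. The ordered monomials in a homogeneous basis of a Lie superalgebra, with no odd element repeated, are a basis of its enveloping algebra. Also, symmetrization maps the graded symmetric algebra isomorphically onto the enveloping algebra. Thus $T=\bigoplus_\rho P^\rho$ as a $GL(V)$-module.

For $F\subseteq X$ and a subspace $Y\subseteq T$, let $Y_F$ be the intersection of $Y$ with the span of the orderings of $F$. This span is a weight space for $GL(V)$. Multiplying each ordering of $F$ by its sign turns ordinary brackets and symmetrized products into graded ones, up to sign. So the classical theory ([BBG], [Re, Chapters 3 and 8]) gives
\begin{equation}\label{higherlie}
P^\rho_F\cong\sgn\otimes\chi_\rho\quad\text{as an $S_F$-module, when }|F|=|\rho| .
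\end{equation}
It also shows that the $k$-th Eulerian summand of $T_F$ is the sum of the $P^\rho_F$ over all $\rho$ with $k$ parts.

For a letter $a$, let $\partial_a$ be the part of $\partial$ that deletes $a$. Its adjoint on $T$ is
$$\delta_a(w_1\cdots w_r)=\sum_{j=0}^r(-1)^jw_1\cdots w_j\,a\,w_{j+1}\cdots w_r .$$
Extend $a\mapsto\delta_a$ linearly to $V$. Then $g\delta_vg^{-1}=\delta_{gv}$ for $g\in GL(V)$.

\begin{defn}
For $\rho\in\D$, let $T^\rho$ be the span of all $\delta_{a_1}\cdots\delta_{a_j}x$ with $j\geq0$, $a_i\in X$ and $x\in P^\rho$. Put $M^\rho(\Delta)=T^\rho\cap M(\Delta)$.
\end{defn}

For example, take the full simplex on three letters $\mathsf a,\mathsf b,\mathsf c$. The piece $M^\emptyset$ consists of the alternating tensors and has dimensions $1,3,3,1$. The piece $M^{(2)}$ is spanned by $\mathsf{ab}+\mathsf{ba}$, $\delta_{\mathsf c}(\mathsf{ab}+\mathsf{ba})$ and their relabelings, and has dimensions $0,0,3,3$. The piece $M^{(3)}$ has dimensions $0,0,0,2$ and carries all of the homology.

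\begin{thm}\label{hodge}
Let $\Delta$ be any simplicial complex on $X$, with automorphism group $G$.
\begin{enumerate}
\item $M(\Delta)=\bigoplus_{\rho\in\D}M^\rho(\Delta)$. Each summand is stable under $G$, $\partial$ and $\delta$, and hence under $\Lambda$.
\item As cochain complexes with $G$-action,
$$M_r^\rho(\Delta)\cong\bigoplus_{F\in\Delta,\ |F|=|\rho|}\widetilde C^{\,r-|\rho|-1}(\lk F)\otimes P^\rho_F .$$
\item Let $F$ run over representatives of the $G$-orbits of faces of size $|\rho|$, and let $G_F$ be the stabilizer of $F$. Then
$$H_r(M^\rho(\Delta))\cong\bigoplus_F\ind_{G_F}^G\Big(\widetilde H_{r-|\rho|-1}(\lk F)\otimes\sgn\otimes\chi_\rho\Big),$$
where $G_F$ acts on $\sgn\otimes\chi_\rho$ through $S_F$.
\end{enumerate}
\end{thm}

The proof rests on two lemmas. Let $N$ multiply a word by its length. Let $E_{ea}$ replace one occurrence of $a$ by $e$, summed over all occurrences.

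\begin{lem}\label{relations}
For all letters $a,a',e$,
\begin{align}
\delta_a\delta_e+\delta_e\delta_a&=0,\label{r1}\\
\partial_a\delta_e+\delta_e\partial_a&=\one_{a=e}(N+1)-E_{ea},\label{r2}\\
E_{ea}\delta_{a'}-\delta_{a'}E_{ea}&=\one_{a=a'}\,\delta_e.\label{r3}
\end{align}
\end{lem}

\begin{proof}
Each $\partial_a$ is an odd derivation of $T$. So $\partial_a\partial_e+\partial_e\partial_a$ is a derivation that kills every letter, and it is zero. Taking adjoints gives \eqref{r1}. For \eqref{r3}, separate the terms in which the replaced letter is the inserted one.

Let $\Theta=\partial_a\delta_e+\delta_e\partial_a$. For a letter $x$ and a word $w$ we have $\partial_a(xw)=\one_{a=x}w-x\,\partial_aw$ and $\delta_e(xw)=exw-x\,\delta_ew$. Hence
$$\Theta(xw)=\one_{a=e}\,xw-\one_{a=x}\,ew+x\,\Theta w .$$
Since $\Theta$ multiplies the empty word by $\one_{a=e}$, induction on length gives \eqref{r2}.
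\end{proof}

These relations and their adjoints define an action of $\mathfrak{gl}(1\,|\,\dim V)$ on $T$. For $A\subseteq X$, let $V_A$ be the span of $A$ and put $K_A=\bigcap_{a\in A}\ker\partial_a$. By \eqref{r1} there is a $GL(V_A)$-equivariant map
$$\Phi_A:\textstyle\bigwedge V_A\otimes K_A\to T,\qquad a_1\wedge\cdots\wedge a_j\otimes y\mapsto\delta_{a_1}\cdots\delta_{a_j}y .$$
We write $\delta_S$ for the product of the $\delta_a$, $a\in S$, in some fixed order. Part (1) of the next lemma is the graded form of Specht's description of proper polynomials [Sp]. Its multilinear case is in [MW].

\begin{lem}\label{free}
\begin{enumerate}
\item $K_X=\bigoplus_{\rho\in\D}P^\rho$.
\item $\Phi_A$ is an isomorphism for every $A$.
\item If $Y\subseteq K_A$ is a graded $GL(V_A)$-submodule, then $\Phi_A(\bigwedge V_A\otimes Y)$ is stable under $\delta_a$ and $\partial_a$ for all $a\in A$.
\end{enumerate}
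\end{lem}

\begin{proof}
A derivation that sends letters to scalars kills $L_j$ for $j\ge2$, because scalars are central. So for $a\in A$, the map $\partial_a$ kills the subalgebra $L'=V_{X\setminus A}\oplus L_2\oplus L_3\oplus\cdots$, and hence kills $U(L')$.

By PBW, each element of $T$ is uniquely a sum $\sum_{S\subseteq A}w_Sy_S$, where $w_S$ lists $S$ in a fixed order and $y_S\in U(L')$. Now $\partial_a(w_Sy_S)$ is $\pm w_{S\setminus a}y_S$ if $a\in S$, and is zero otherwise. Thus $K_A=U(L')$, and the case $A=X$ is (1).

It also follows that the source and target of $\Phi_A$ have the same dimension in each degree. Since $\delta_a$ is adjoint to $\partial_a$, we have $T=K_A\oplus\sum_{a\in A}\delta_aT$. By induction on degree, $\Phi_A$ is onto. This proves (2).

In (3), stability under $\delta_a$ is clear. Stability under $N$ and the $E_{ea}$ with $a,e\in A$ follows from \eqref{r3}. Now use \eqref{r2} to move $\partial_a$ to the right in $\partial_a\delta_Sy$, and note that $\partial_ay=0$.
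\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
By Lemma \ref{free}, $T=\bigoplus_{\rho\in\D}T^\rho$, where $T^\rho=\Phi_X(\bigwedge V\otimes P^\rho)$ is stable under $GL(V)$ and all $\partial_a$ and $\delta_a$. Since $M(\Delta)$ is a sum of weight spaces, the orthogonal projection onto it preserves each $T^\rho$. The map $\partial$ is $\sum_a\partial_a$, and $\delta$ is $\sum_a\delta_a$ followed by this projection. This proves (1).

Comparing weight spaces under $\Phi_X$ gives
$$M^\rho(\Delta)=\bigoplus_{F\in\Delta,\ |F|=|\rho|}\ \bigoplus_{S\in\lk F}\delta_SP^\rho_F .$$
For $x\in P_F^\rho$, the element $\delta(\delta_Sx)$ is the sum of the $\delta_a\delta_Sx$ over those $a\notin S$ with $S\cup a\in\lk F$. By \eqref{r1}, this is the coboundary of $\lk F$. As $\Phi_X$ is equivariant, (2) follows.

The maps $\partial$ and $\delta$ remain adjoint on $M^\rho(\Delta)$. So its homology and its cohomology are both isomorphic, as $G$-modules, to the kernel of $\Lambda$ on it. The same holds for each link. Now (3) follows from (2) and \eqref{higherlie}.
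\end{proof}

The Eulerian subcomplexes of $M$ are not stable under $\Lambda$. For $n=4$, the third Eulerian summand of $M_4$ is $P^{(2,1,1)}_{[4]}$, which meets $\ker\Lambda=(K_X)_{[4]}$ trivially. If it were stable, it would lie in the image of $\Lambda$ and be orthogonal to the kernel. But the symmetrized product of $[\mathsf a,\mathsf b],\mathsf c,\mathsf d$ has inner product $\pm2$ with $[[[\mathsf a,\mathsf c],\mathsf d],\mathsf b]$.

We turn next to a field $\Bbbk$ of characteristic $p>0$, over which the Eulerian idempotents exist only for $n<p$. For a set partition $\pi$ of $[n]$, let $\mathcal L_\pi$ be the tensor product, over the blocks $B$ of $\pi$, of the spaces spanned by the graded brackets that use each letter of $B$ once. The basis theorem of [MW, \S2.3] holds over $\mathbb Z$. It says that multiplication, with the blocks in a fixed order, identifies $H_n(M;\Bbbk)$ with the direct sum of the $\mathcal L_\pi$ for which $\pi$ has no singleton.

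Let $\mathcal F_k\subseteq H_n(M;\Bbbk)$ be the sum of those $\mathcal L_\pi$ with at most $k$ blocks. Reordering $k$ factors changes a product only by a sign, modulo $\mathcal F_{k-1}$. So $\mathcal F_k$ is an $S_n$-submodule, and
$$\mathcal H_n^{(k)}=\mathcal F_k/\mathcal F_{k-1}$$
is the direct sum of the $\mathcal L_\pi$ with $k$ blocks and no singleton, these summands being permuted by $S_n$. Over $\mathbb C$ the same construction gives the right side of Theorem \ref{HH}.

\begin{thm}\label{modular}
In characteristic $p>0$, the $S_n$-modules $H_n(M;\Bbbk)$ and $\bigoplus_k\mathcal H_n^{(k)}$ are isomorphic if and only if $n<2p$ or $n=2p+1$.
\end{thm}

\begin{proof}
Suppose $n<2p$ or $n=2p+1$. Then no partition of $[n]$ without singletons has $p$ blocks of equal size. Send $x_1\otimes\cdots\otimes x_k\in\mathcal L_\pi$ to the signed average of the products of the $x_i$, over all orders in which the degrees weakly decrease. The number of these orders is prime to $p$. So we obtain an equivariant section of $\mathcal F_k\to\mathcal H_n^{(k)}$, and the filtration splits.

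Now suppose $f=n-2p$ satisfies $f\ge0$ and $f\ne1$, so that $d_f>0$. Let $g=(a_1\cdots a_p)(b_1\cdots b_p)$ be a product of two disjoint $p$-cycles. For a module $Y$ over $\Bbbk\langle g\rangle\cong\Bbbk[z]/(z^p)$, let $t(Y)$ count the Jordan blocks of size less than $p$. If $Y$ is the quotient of a free module by $Y'$, then $t(Y')=t(Y)$. Indeed, up to free summands, each block of $Y$ of size $j<p$ gives a block of $Y'$ of size $p-j$.

Let $M'$ be the complex of injective words on the $f$ letters fixed by $g$. Then $M''=(M/M')\otimes\Bbbk$ is a complex of free $\Bbbk\langle g\rangle$-modules. By the long exact sequence, its only homology is $H_n(M;\Bbbk)$ in degree $n$ and $H_f(M';\Bbbk)$ in degree $f+1$. The latter is a trivial module of dimension $d_f$.

Let $Z_i$ and $B_i$ be the cycles and boundaries of $M''$. Then $t(Z_i)=t(B_{i-1})$ for all $i$, and $Z_i=B_i$ for $i\ne f+1,n$. Starting from $B_{-1}=0$, we find that $Z_{f+1}$ is free. Hence $t(B_{f+1})=d_f$, and continuing upward gives $t(H_n(M;\Bbbk))=d_f$.

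On the other hand, choose $s\in\mathbb Z/p$. Form $\pi$ from the pairs $\{a_i,b_{i+s}\}$ and any partition of the fixed letters without singletons. The elements $[a_i,b_{i+s}]$ are even, so $g$ acts trivially on $\mathcal L_\pi$. These $\mathcal L_\pi$ are $\langle g\rangle$-summands of $\bigoplus_k\mathcal H_n^{(k)}$, of total dimension $p\,d_f$. So $t(\bigoplus_k\mathcal H_n^{(k)})\ge p\,d_f>d_f$, and the two modules are not isomorphic.
\end{proof}

Finally, we deduce Theorem \ref{HH} from Theorem \ref{hodge}. In the full simplex on $[n]$, every link is acyclic except that of $[n]$ itself. So the homology of $M^\rho$ is $P^\rho_{[n]}$ if $\rho\vdash n$, and is zero otherwise. Those $\rho\in\D$ with $k$ parts contribute exactly the cycles in the $k$-th Eulerian summand of $M_n$, that is, $H_n^{(k)}(M)$. For general $\Delta$, summing over $\rho$ and forgetting $G$ gives the homology formula of [CLM] with complex coefficients.

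\section{Colored random to random shuffles}

Fix $c\ge1$. Let $\Delta_{n,c}$ be the complex on $[n]\times[c]$ whose faces are the sets with distinct first coordinates. We call the first coordinate of a letter its index, and the second its color. Thus $M_n(\Delta_{n,c})$ is spanned by the decks of $n$ colored cards, and $M(\Delta_{n,1})=M$.

Let $S^\nu$ be the Specht module of shape $\nu$, and $f^\nu$ its dimension. The content of the box in row $i$ and column $j$ is $j-i$, and $\ct(\nu/\mu)$ is the sum of the contents of $\nu/\mu$. Let $g_j(\nu/\mu)$ count the partitions $\lambda$ such that $\lambda/\mu$ is a vertical strip of size $j$ and $\nu/\lambda$ is a horizontal strip. For $\rho\in\D$, $b\ge0$ and $\mu\vdash m$, put
$$d^\rho_{b,\mu}=\binom{b}{|\rho|-m}\cdot\big(\text{multiplicity of $S^\mu$ in the restriction of $\sgn\otimes\chi_\rho$ to $S_m$}\big).$$
This is taken to be zero unless $m\le|\rho|\le m+b$.

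\begin{thm}\label{spectrum}
The space $M^\rho_r(\Delta_{n,c})$ is a direct sum of subspaces indexed by the triples $(b,\mu,\nu)$ with $\mu\vdash m$, $\nu\vdash n-b$, $\mu\subseteq\nu$ and $m+b\le r$. The subspace indexed by $(b,\mu,\nu)$ has dimension
$$\binom nb(c-1)^b\;d^\rho_{b,\mu}\;g_{r-b-m}(\nu/\mu)\;f^\nu ,$$
and $\Lambda$ acts on it as the integer
$$c\left[\binom{n+1}2-\binom{m+b+1}2-\ct(\nu/\mu)\right].$$
When $c=1$, only $b=0$ occurs, and this subspace is a sum of copies of $S^\nu$.
\end{thm}

We begin with a change of alphabet. For each index $i$, let $u_i=c^{-1/2}\sum_\gamma(i,\gamma)$. Complete $u_i$ to an orthonormal basis of the span of the letters of index $i$. From now on $X$ denotes this new basis of $V$. The spaces $P^\rho$ and $T^\rho$ do not depend on the basis, and the lemmas of Section 2 apply to the new one. The space $M(\Delta_{n,c})$ is spanned by the new words that use each index at most once, and $\partial=\sqrt c\sum_i\partial_{u_i}$.

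Choose a set $B$ of $b$ letters with distinct indices, none of them a $u_i$. There are $\binom nb(c-1)^b$ choices. Let $A$ consist of the $u_i$ for the other $n-b$ indices. Let $W$ be the span of the injective words on $A\cup B$ that contain all of $B$. Then $M(\Delta_{n,c})$ is the orthogonal sum of these blocks $W$, and each is stable under $\partial$. Hence each is stable under $\delta$.

Define three operators on $T$. Put $R=\sum_{a\in A}\delta_a\partial_a$. Let $Q$ send a word to the sum of the words obtained by exchanging the entries in two positions that both hold letters of $A$. Finally, put
$$\Omega=\binom{N+1}2-Q-R .$$

\begin{lem}\label{casimir}
The operator $\Omega$ commutes with $\delta_e$ for every $e\in A$.
\end{lem}

\begin{proof}
By \eqref{r1} and \eqref{r2},
\begin{equation}\label{Ge}
R\delta_e-\delta_eR=\delta_e(N+1)-\sum_{a\in A}\delta_aE_{ea}.
\end{equation}
Inserting $e$ and then exchanging it with a letter $a$ is the same as changing that $a$ to $e$ and then inserting $a$. The insertion takes place at the same position, so the signs agree. Thus $Q\delta_e-\delta_eQ=\sum_{a\in A}\delta_aE_{ea}$. Lastly, $\binom{N+1}2\delta_e-\delta_e\binom{N+1}2=\delta_e(N+1)$. These three commutators cancel in $\Omega$.
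\end{proof}

\begin{lem}\label{laplace}
Let $Z$ be the sum of all transpositions in $S_A$, acting on letters. Then on $W$,
$$\Lambda=c\left[\binom{n+1}2-Z-\Omega\right].$$
\end{lem}

\begin{proof}
Let $w\in W$ be a word of length $r$, and let $F$ be the set of letters of $A$ in $w$. Then $|A\setminus F|=n-r$ and $\delta w=\sqrt c\sum_{e\in A\setminus F}\delta_ew$. In the sums below, $a$ runs over $F$ and $e$ over $A\setminus F$. By \eqref{r2},
\begin{align}
c^{-1}\Lambda w&=\sum_e\partial_e\delta_ew+\sum_a\delta_a\partial_aw+\sum_{a,e}(\partial_a\delta_e+\delta_e\partial_a)w\notag\\
&=(n-r)(r+1)w+Rw-\sum_{a,e}E_{ea}w .\label{local}
\end{align}
Sorting transpositions by how many of their letters lie in $F$ gives
$$Zw=Qw+\sum_{a,e}E_{ea}w+\binom{n-r}2w .$$
The lemma follows, since $\binom{r+1}2+(r+1)(n-r)+\binom{n-r}2=\binom{n+1}2$.
\end{proof}

For $c=1$, formula \eqref{local} is Theorem 3.2 of [HH], except that the arXiv version has the opposite sign on the last sum. The minus sign is confirmed by $r=1$, where the sum of the letters has eigenvalue $n$. The change does not affect the reduction of integrality given there, but it does affect the numerical lower bound. Corollary \ref{gap} gives the sharp bound.

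\begin{proof}[Proof of Theorem \ref{spectrum}]
Each block $W$ is a sum of weight spaces, so we may work in $W\cap T^\rho$. Put $K^\rho_A=K_A\cap T^\rho$. Every $T^\rho$ is stable under the $\partial_a$ and $\delta_a$, so Lemma \ref{free} gives $T^\rho=\Phi_A(\bigwedge V_A\otimes K_A^\rho)$. Comparing this with $T^\rho=\Phi_X(\bigwedge V\otimes P^\rho)$, we get
$$K_A^\rho\;\cong\;T^\rho\Big/\sum_{a\in A}\delta_aT^\rho\;\cong\;\textstyle\bigwedge V_{X\setminus A}\otimes P^\rho$$
as modules for $GL(V_A)\times GL(V_{X\setminus A})$.

Let $F\subseteq A$ have size $m$. As an $S_F$-module, $(K^\rho_A)_{F\cup B}$ is therefore the sum of the $P^\rho_{F\cup B'}$ over all $B'\subseteq B$ of size $|\rho|-m$. By \eqref{higherlie}, it contains $S^\mu$ exactly $d^\rho_{b,\mu}$ times. Call this isotypic component $Y(F,\mu)$.

The sum of all transpositions of a symmetric group acts on $S^\mu$ as $\ct(\mu)$. So on $Y(F,\mu)$ we have $Q=\ct(\mu)$, $R=0$ and $N=m+b$. By Lemma \ref{casimir},
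\begin{equation}\label{omega}
\Omega=\binom{m+b+1}2-\ct(\mu)\qquad\text{on }\delta_SY(F,\mu),\text{ for every }S\subseteq A .
\end{equation}

The degree $r$ part of $W\cap T^\rho$ is the direct sum of the spaces $\delta_SY(F,\mu)$, where $F$ and $S$ are disjoint subsets of $A$ with $|F|+|S|=r-b$. Fix $\mu\vdash m$ and put $j=r-b-m$. The summands with this $\mu$ form an $S_A$-module made of $d^\rho_{b,\mu}$ copies of
$$\ind_{S_m\times S_j\times S_{n-r}}^{S_{n-b}}\big(S^\mu\otimes\sgn\otimes\mathrm{triv}\big).$$
By Pieri's rules, each copy contains $S^\nu$ exactly $g_j(\nu/\mu)$ times. On these constituents $Z=\ct(\nu)$. Lemma \ref{laplace} and \eqref{omega} now give the eigenvalue, and summing over the choices of $B$ gives the dimension.
\end{proof}

For $c=1$ and $r=n$, summing over $\rho$ and transposing the shapes recovers the eigenvalues found in [DS]. For the whole chain group the multiplicities count tableaux, for every $c$. Indeed, the sum of the $\sgn\otimes\chi_\rho$ over all $\rho\in\D$ of size $s$ is $H_s$ of the complex of injective words on $s$ letters. By [RW], this contains $S^\kappa$ once for each standard tableau of shape $\kappa$ whose smallest descent is even, with $s$ counted as a descent. A tableau rule for a single $\rho$ would be a solution of Thrall's problem, and we do not obtain one; see [HJKY] for recent progress.

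\begin{cor}\label{gap}
For $r<n$, the least eigenvalue of $\Lambda$ on $M_r(\Delta_{n,c})$ is $c\,(n-2\lfloor r/2\rfloor)$.
\end{cor}

\begin{proof}
List the boxes $z_1,\dots,z_h$ of $\nu/\mu$ so that adding them to $\mu$ in turn always gives a partition. Here $h=n-b-m\ge n-r$. The eigenvalue is
$$c\sum_{i=1}^h\big(m+b+i-\ct(z_i)\big),$$
and each term of the sum is at least $b+1$. So the sum is at least $n-r$, and equality forces $b=0$ and $\mu=(r)$.

The sum of all orderings of an $m$-set is a cycle exactly when $m$ is even. So for $b=0$, the shape $\mu=(m)$ occurs exactly when $m$ is even. This proves the lower bound. It is attained by $b=0$, $\mu=(2\lfloor r/2\rfloor)$ and $\nu=(n)$.
\end{proof}

Matroid complexes [KRS] and shifted complexes [DR] have integral Laplacian spectra, and $\Delta_{n,c}$ is a matroid complex. It is natural to hope that $M(\Delta)$ has integral spectrum for all $\Delta$ in these classes, or at least when the number of colors may depend on the index. One example rules out all three statements.

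Let $\Delta$ have facets $\mathsf{abc}$ and $\mathsf{abd}$. It is a shifted matroid complex, and it is the colored complex whose three indices have $1$, $1$ and $2$ colors. The element $[x,y]=xy+yx$ is a cycle for each edge $xy$. By \eqref{r2},
$$\Lambda[x,y]=\sum_e\big(3[x,y]-[x,e]-[y,e]\big),$$
summed over the triangles $xye$ of $\Delta$. Put $v=[\mathsf a,\mathsf b]$ and $v'=[\mathsf a+\mathsf b,\mathsf c+\mathsf d]$. Then $\Lambda v=6v-v'$ and $\Lambda v'=-4v+2v'$, so $4\pm2\sqrt2$ are eigenvalues. We do not classify the complexes $\Delta$ for which $M(\Delta)$ has integral spectrum.

We end with the shuffles that move several cards.

\begin{defn}
Let $D_i=\sum_\gamma\delta_{(i,\gamma)}$, and let $D_I$ be the product of the $D_i$, $i\in I$, in increasing order. On $M_n(\Delta_{n,c})$ put
$$\Upsilon_k=\sum_{I\subseteq[n],\ |I|=k}D_ID_I^* .$$
\end{defn}

This operator removes $k$ cards, recolors them and reinserts them, in all possible ways. Each term carries the sign of the resulting permutation of the cards. So $\Upsilon_k$ is conjugate, by a diagonal matrix of signs that does not depend on $k$, to the unsigned colored $k$-random to random shuffle. Note that $\Upsilon_1=\Lambda$.

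\begin{thm}\label{kshuffle}
The operators $\Upsilon_1,\dots,\Upsilon_n$ commute. Take $r=n$ in Theorem \ref{spectrum}, and let $z_1,\dots,z_h$ be the boxes of the vertical strip $\nu/\mu$, in any order. On the subspace indexed by $(b,\mu,\nu)$, the operator $\Upsilon_k$ acts as the integer
$$c^k\sum_{1\le i_1<\cdots<i_k\le h}\ \prod_{t=1}^k\big(m+b+1+i_t-t-\ct(z_{i_t})\big).$$
\end{thm}

For $c=1$, a closed formula for these eigenvalues is in [BCGS]. The recursion in the second half of our proof is the colored form of the one used there and in [La].

\begin{proof}
On the top degree of a block $W$ we have $\Upsilon_k=c^kR_k$, where
$$R_k=\frac1{k!}\sum_{a_1,\dots,a_k\in A}\delta_{a_1}\cdots\delta_{a_k}\partial_{a_k}\cdots\partial_{a_1}.$$
This operator on $T$ commutes with $N$. It also commutes with $GL(V_A)$, since the $\delta_a$ and $\partial_a$ transform as dual bases.

Consider the part of $K_A^\rho$ whose words consist of $m$ letters from $A$, repeats allowed, together with each letter of $B$ once. Split it into irreducible $GL(V_A)$-modules, and let $Y$ be one of them, of highest weight $\mu$. By Lemma \ref{free}, the space $\widehat Y=\Phi_A(\bigwedge V_A\otimes Y)$ is stable under every $R_k$. By Pieri's rule it is multiplicity free, with constituents $\widehat Y_\nu$ indexed by vertical strips $\nu/\mu$. So each $R_k$ acts on $\widehat Y_\nu$ as a scalar $\epsilon_k(\nu)$.

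By Schur--Weyl duality, the part of $W$ indexed by $(b,\mu,\nu)$ is the sum of the weight spaces $(\widehat Y_\nu)_{A\cup B}$ over all such $Y$. Hence the $\Upsilon_k$ commute.

It remains to find the scalars. For $e\in A$, let $G_e$ denote either side of \eqref{Ge}. From its right side and \eqref{r1}, \eqref{r3}, we get $\delta_aG_e+G_e\delta_a=2\delta_e\delta_a$ for $a\in A$. We claim that
\begin{equation}\label{rec}
R_k\delta_e=\delta_eR_k+\big(G_e-(k-1)\delta_e\big)R_{k-1}.
\end{equation}
For $k=1$ this is the definition of $G_e$, since $R_0=1$ and $R_1=R$. For $k>1$, use $kR_k=\sum_a\delta_aR_{k-1}\partial_a$, then \eqref{r2}, then induction:
\begin{align*}
kR_k\delta_e&=G_eR_{k-1}-\sum_a\delta_aR_{k-1}\delta_e\partial_a\\
&=G_eR_{k-1}-\sum_a\delta_a\Big(\delta_eR_{k-1}+\big(G_e-(k-2)\delta_e\big)R_{k-2}\Big)\partial_a\\
&=G_eR_{k-1}+k\delta_eR_k+(k-1)(G_e-k\delta_e)R_{k-1}.
\end{align*}
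This proves \eqref{rec}.

Let $h=|\nu/\mu|\ge1$. Since $\widehat Y$ is generated from $Y$ by the $\delta_e$, there are $\nu'$, $e$ and $y\in\widehat Y_{\nu'}$ such that $\delta_ey$ has a nonzero component in $\widehat Y_\nu$. By Pieri's rule, $\nu/\nu'$ is a single box, which we call $z_h$. The operator $Q$ acts on $\widehat Y_\nu$ as $\ct(\nu)$, and $\Omega$ is constant on $\widehat Y$ by Lemma \ref{casimir}. So
$$\epsilon_1(\nu)-\epsilon_1(\nu')=m+b+h-\ct(z_h).$$
Applying \eqref{rec} to $y$ and projecting to $\widehat Y_\nu$ gives
$$\epsilon_k(\nu)=\epsilon_k(\nu')+\big(m+b+1+h-k-\ct(z_h)\big)\epsilon_{k-1}(\nu').$$
Also $\epsilon_0=1$, and $\epsilon_k(\mu)=0$ for $k\ge1$. By induction on $h$, the stated formula holds for some order of the boxes.

The formula is unchanged when $z_i$ and $z_{i+1}$ are exchanged. Indeed, each term that uses both is symmetric in them, and the terms that use exactly one pair off into symmetric sums. So the formula holds for every order.
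\end{proof}

\end{document}
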